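\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pm}{{\mathbb P}}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\title{Random subsets and voting models for semilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An, Henderson and Ryzhik showed that a semilinear heat equation with a polynomial nonlinearity $f$, $f(0)=f(1)=0$, is solved by both a random outcome and a random threshold voting model on the tree of a branching Brownian motion. We deduce both statements from one observation: using the largest element of a random $k$-subset as the threshold produces the monomial $u^k$. The voting rule is then read off from the coefficients of $f$, with no change of polynomial basis. We also show that their recursive representation for general polynomials, whose expectation may diverge at branching rate one, holds at a sufficiently high rate on any time interval where the solution is bounded.
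\end{abstract}

\section{Introduction}

The link between the initial value problem
\begin{equation}\label{pde}
u_t=\Delta u+f(u),\qquad u(0,x)=g(x),\qquad x\in\Rm^d,
\end{equation}
and branching Brownian motion (BBM) goes back to Skorokhod~\cite{Sk} and McKean~\cite{McK}. Their formula covers the Fisher-KPP nonlinearity $f(u)=u-u^2$, but it restricts the signs of the coefficients of $f$. Etheridge, Freeman and Penington~\cite{EFP} reached the Allen-Cahn equation by letting the particles of a ternary BBM vote, with each parent following the majority of its children.

An, Henderson and Ryzhik~\cite[Theorems 3.2 and 3.3]{AHR} then proved that randomized voting covers every polynomial $f$ with $f(0)=f(1)=0$. If $f$ has degree $N$ and $0\le g\le1$, then $u(t,x)$ is the probability that the original particle of an $N$-ary BBM votes $1$. The rule can be taken to be either a random outcome rule or a random threshold rule. As they point out, the first of these statements also appears in O'Dowd's thesis~\cite{OD}. The threshold model is due to Kriechbaum, Ryzhik and Zeitouni~\cite{KRZ}, who treat discrete time. Related decompositions of the drift are used for Wright-Fisher equations by Cordero, Hummel and Schertzer~\cite{CHS}, and beyond polynomials by Koskela and Tough~\cite{KT}.

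The proof in~\cite{AHR}, like those of the analogous results in~\cite{CHS,KRZ}, goes through the Bernstein basis. One expands $f$ in that basis, identifies the two extreme coefficients, computes the expansion of $u$, and arranges that the resulting outcome probabilities lie in $[0,1]$. A second estimate makes them increasing, and their differences then give the threshold law.

Here we write the threshold law down directly. Let $\pi_k$ be the law of the largest element of a uniformly chosen $k$-subset of $\{1,\dots,N\}$. For a BBM with branching rate $\beta$, the recipe is
\[
\hbox{\it in the polynomial $u+f(u)/\beta$, replace each power $u^k$ by $\pi_k$.}
\]
Its justification takes one counting argument and one inequality. Since a threshold rule is a particular outcome rule, both theorems follow at once.

We keep two ideas from~\cite{AHR}: the standard renewal equation, and the use of a fast clock with a nearly unbiased rule. Our counting argument is a form of the classical fact that an order statistic of a subsample is a mixture of the order statistics of the whole sample~\cite{DN}. In reliability theory, such mixing weights are Samaniego's signatures~\cite{Sam}. The contribution of this note is to see that this fact can replace all the polynomial algebra in the proof.

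A further result, \cite[Theorem 3.4]{AHR}, treats arbitrary polynomials by passing real numbers up the tree. We prove it as well, independently of the voting theorem. Here our argument contains an extra step, because the expectation used in~\cite{AHR} need not exist, even when the solution is bounded for all time.

Section~\ref{s:bbm} defines the models and derives the renewal equation. The voting theorem is proved in Section~\ref{s:vote} and the recursive representation in Section~\ref{s:rec}. Section~\ref{s:ex} recovers several known rules from the recipe. Throughout, Brownian motion has generator $\Delta$, and $N\ge2$ is any integer with $N\ge\deg f$.

\section{Branching Brownian motion and voting}\label{s:bbm}

\subsection{The two voting models}

In an $N$-ary BBM with rate $\beta>0$, a particle starts at $x$ and moves as a Brownian motion for an exponential time of rate $\beta$. It is then replaced by $N$ children, which start from its last position and behave independently in the same way. The genealogical tree up to a time $t$ is almost surely finite.

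Let $g:\Rm^d\to[0,1]$ be continuous. Given the BBM, the particles alive at time $t$ vote $0$ or $1$ independently, a particle at $y$ voting $1$ with probability $g(y)$. The votes are passed towards the root by one of the following rules, with independent randomness at each vertex.

In a \emph{random outcome} model, a parent with exactly $m$ children voting $1$ votes $1$ with a prescribed probability $\alpha_m$, where $\alpha_0=0$ and $\alpha_N=1$. In a \emph{random threshold} model, the parent draws a number $L$ from a prescribed law $\zeta$ on $\{1,\dots,N\}$, and votes $1$ exactly when at least $L$ of its children do. The latter is a random outcome model with
\begin{equation}\label{alpha}
\alpha_m=\zeta(1)+\dots+\zeta(m),
\end{equation}
so we only need to consider thresholds.

\subsection{The renewal equation}

Suppose that $N$ children vote $1$ independently with probability $q$, and let $K$ be the number of those who do. A parent with threshold law $\zeta$ then votes $1$ with probability
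\begin{equation}\label{F}
F_\zeta(q)=\sum_{j=1}^N\zeta(j)\,\Pm(K\ge j).
\end{equation}
Note that this expression is linear in $\zeta$.

Let $u(t,x)$ be the probability that the original particle votes $1$. With probability $e^{-\beta t}$, this particle survives until time $t$ and casts its own vote. If instead it branches at a time $s<t$ and a position $y$, its children vote $1$ independently with probability $u(t-s,y)$. Hence
\begin{equation}\label{renewal}
u(t,\cdot)=e^{t(\Delta-\beta)}g+\beta\int_0^te^{s(\Delta-\beta)}F_\zeta\big(u(t-s,\cdot)\big)\,ds.
\end{equation}
On the other hand, subtracting and adding $\beta u$ in \eqref{pde} gives the Duhamel formula
\begin{equation}\label{duhamel}
u(t,\cdot)=e^{t(\Delta-\beta)}g+\beta\int_0^te^{s(\Delta-\beta)}\Big[u+\frac{f(u)}{\beta}\Big](t-s,\cdot)\,ds.
\end{equation}
As in~\cite{AHR}, we rely on the standard fact that, for polynomial $f$ and bounded continuous $g$, the bounded solutions of \eqref{pde} and \eqref{duhamel} are the same. By Gronwall's inequality there is at most one. Thus, the voting model solves \eqref{pde} as soon as
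\begin{equation}\label{goal}
F_\zeta(q)=q+\frac{f(q)}{\beta}\qquad\hbox{for all }0\le q\le1.
\end{equation}

\section{Representations for polynomial nonlinearities}

\subsection{Random threshold and random outcome models}\label{s:vote}

\subsubsection*{A threshold for each monomial}

For $1\le k\le N$, recall that $\pi_k$ is the law of the largest element of a uniform $k$-subset of $\{1,\dots,N\}$. We claim that
\begin{equation}\label{key}
F_{\pi_k}(q)=q^k.
\end{equation}
Choose $k$ of the $N$ children uniformly at random, independently of the votes. They all vote $1$ with probability $q^k$. Now line the children up so that those voting $1$ occupy the places $1,\dots,K$, keeping the original order within each camp. Whatever the votes are, the places of the chosen children form a uniform $k$-subset. The last of these places, $L$, therefore has law $\pi_k$ and is independent of $K$. The chosen children all vote $1$ exactly when $L\le K$, which proves \eqref{key}.

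\subsubsection*{A threshold for a polynomial}

Let $f(0)=f(1)=0$, write $f(u)=f_1u+\dots+f_Nu^N$, and set
\begin{equation}\label{zeta}
\zeta=\pi_1+\frac1\beta\sum_{k=1}^Nf_k\pi_k.
\end{equation}
By \eqref{key} and linearity, $\zeta$ satisfies \eqref{goal}. Its total mass is $1+f(1)/\beta=1$. Finally, $\pi_1(j)=1/N$, while $\pi_k(j)\le k/N$, since a set must contain $j$ to have $j$ as its largest element. Therefore
\[
\zeta(j)\ge\frac1N\Big(1-\frac1\beta\sum_{k=1}^Nk|f_k|\Big),
\]
and $\zeta$ is a probability law when $\beta\ge\sum_kk|f_k|$. This completes the proof of Theorems 3.2 and 3.3 of~\cite{AHR}, in the following explicit form.

\begin{thm}\label{t:vote}
Let $f$ be a polynomial of degree at most $N$ with $f(0)=f(1)=0$, and let $g:\Rm^d\to[0,1]$ be continuous. Take any $\beta>0$ for which the weights \eqref{zeta} are nonnegative; every $\beta\ge\sum_kk|f_k|$ will do. On the $N$-ary BBM with rate $\beta$, consider either the random threshold model with law \eqref{zeta} or the random outcome model with probabilities \eqref{alpha}. Then the solution of \eqref{pde} is
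\[
u(t,x)=\Pm_x(\hbox{the original particle votes }1),\qquad t\ge0,\ x\in\Rm^d.
\]
\end{thm}

No threshold rule is missed by this construction. The polynomial $\Pm(K\ge j)$ vanishes to order exactly $j$ at $q=0$, so these $N$ polynomials are linearly independent, and \eqref{zeta} is the only solution of \eqref{goal}. In particular, for the same $N$ and $\beta$ we obtain the same model as~\cite{AHR}.

\subsection{Recursive propagation for general polynomials}\label{s:rec}

Let now $f(u)=f_0+f_1u+\dots+f_Nu^N$ be any real polynomial, and let $g$ be bounded and continuous. Give a particle located at $y$ at time $t$ the value $g(y)$. Give a parent whose children have the values $z_1,\dots,z_N$ the value
\begin{equation}\label{Phi}
\Phi(z_1,\dots,z_N)=\frac{z_1+\dots+z_N}{N}+\frac1\beta\sum_{k=0}^Nf_k\binom Nk^{-1}\sum_{|A|=k}\ \prod_{i\in A}z_i,
\end{equation}
where $A$ runs over the subsets of $\{1,\dots,N\}$. We denote the value at the root by $Y(t,x)$. For $\beta=1$, this is the recursive model of~\cite{AHR}.

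If $Z_1,\dots,Z_N$ are independent and integrable, with common mean $q$, then
\begin{equation}\label{mean}
\E\,\Phi(Z_1,\dots,Z_N)=q+\frac{f(q)}{\beta}.
\end{equation}
So, on a time interval where $\E|Y(t,x)|$ is bounded, conditioning on the first branching shows that $\E Y(t,x)$ solves \eqref{duhamel}, and hence \eqref{pde}. This is the argument of~\cite{AHR}, and it applies for every $\beta$.

Integrability, however, is not automatic. Take $f(u)=-u-u^2$, $g\equiv2$, $N=2$ and $\beta=1$. The solution $u=2/(3e^t-2)$ is bounded for all $t\ge0$. Here $\Phi=-z_1z_2$, so $|Y|=2^{n}$ when $n$ particles are alive at time $t$. This has probability $e^{-t}(1-e^{-t})^{n-1}$, so $\E|Y|=\infty$ for $t\ge\log2$. Such restrictions to short times are familiar for branching representations; see~\cite{BRT,HL}. We remove this one by raising the rate, so that the averaging in \eqref{Phi} keeps the second moment bounded.

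Suppose that $u$ solves \eqref{pde} on $[0,T)\times\Rm^d$, with $|u|\le M$ for some $M>0$, and take $\beta>0$ with
\begin{equation}\label{rate}
\beta\ge\frac3M\sum_{k=0}^N|f_k|(2M)^k.
\end{equation}
Let $Z_1,\dots,Z_N$ be independent and identically distributed, with mean $q\in[-M,M]$ and $\|Z_1\|_2\le2M$. Their average has second moment
\[
\Big(1-\frac1N\Big)q^2+\frac1N\|Z_1\|_2^2\le\Big(1+\frac3N\Big)M^2\le\Big(\frac{5M}3\Big)^2,
\]
and a product of $k$ distinct $Z_i$ has $L^2$ norm at most $(2M)^k$. The triangle inequality and \eqref{rate} give
\begin{equation}\label{L2}
\|\Phi(Z_1,\dots,Z_N)\|_2\le\frac{5M}3+\frac M3=2M.
\end{equation}

We now prune the tree, a standard device for which we refer to~\cite{BRT}. Count the original particle as generation $0$. Define $Y_n(t,x)$ in the same way as $Y(t,x)$, except that a particle of generation $n$, born at a time $s\le t$ and a position $y$, receives the value $u(t-s,y)$, and its descendants are ignored. We claim that
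\begin{equation}\label{ind}
\E Y_n(t,x)=u(t,x),\qquad\|Y_n(t,x)\|_2\le2M,\qquad0\le t<T,\ x\in\Rm^d.
\end{equation}
This holds for $Y_0(t,x)=u(t,x)$. Assume it for $n$. If there is no branching before $t$, then $Y_{n+1}(t,x)$ is a value of $g$, and so is bounded by $M$. Given a first branching at $(s,y)$, it is $\Phi$ applied to $N$ independent copies of $Y_n(t-s,y)$. The norm bound for $n+1$ thus follows from \eqref{L2}. By \eqref{mean}, the mean of $Y_{n+1}(t,x)$ is the right side of \eqref{duhamel}, which equals $u(t,x)$. This proves \eqref{ind}.

As the tree is finite, almost surely $Y_n=Y$ for all large $n$. The $L^2$ bound makes the sequence $Y_n$ uniformly integrable, so \eqref{ind} passes to the limit. We arrive at Theorem 3.4 of~\cite{AHR}, with integrability included.

\begin{thm}\label{t:rec}
Let $f$ be a polynomial of degree at most $N$, and let $g$ be bounded and continuous. Suppose that $u$ solves \eqref{pde} on $[0,T)\times\Rm^d$, where $0<T\le\infty$, and that $|u|\le M$ there, with $M>0$. If $\beta>0$ satisfies \eqref{rate}, then the recursive model \eqref{Phi} on the $N$-ary BBM with rate $\beta$ satisfies
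\[
u(t,x)=\E Y(t,x),\qquad\E Y(t,x)^2\le4M^2,\qquad0\le t<T,\ x\in\Rm^d.
\]
\end{thm}

In particular, the representation is available on every compact time interval before blow-up. In the example above, $\beta=30$ works for all times.

\section{Examples of threshold laws}\label{s:ex}

\subsubsection*{The heat, Fisher-KPP and Allen-Cahn equations}

For $f=0$, formula \eqref{zeta} gives the uniform threshold, so that $\alpha_m=m/N$. This is the unbiased model for the heat equation in~\cite[Proposition 3.1]{AHR}.

For $f(u)=u-u^2$, $N=2$ and $\beta=1$, we have $\pi_1=(\frac12,\frac12)$ and $\pi_2=(0,1)$, and so
\[
\zeta=2\pi_1-\pi_2=(1,0).
\]
A single child voting $1$ is enough, which is McKean's representation.

For $f(u)=u(1-u)(2u-1)=-u+3u^2-2u^3$, $N=3$ and $\beta=1$, we have $\pi_2=(0,\frac13,\frac23)$ and $\pi_3=(0,0,1)$, and so
\[
\zeta=3\pi_2-2\pi_3=(0,1,0).
\]
This is the majority rule of~\cite{EFP}.

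\subsubsection*{Group voting}

Let $f(u)=u^k-u^N$ with $1\le k<N$. Then $\zeta=\pi_1+(\pi_k-\pi_N)/\beta$. Since $\pi_N$ is concentrated at $N$ and $\pi_k(N)=k/N$, these weights are nonnegative exactly when $\beta\ge N-k$. The set $\{1,\dots,m\}$ has $\binom mk$ subsets of size $k$, so \eqref{alpha} becomes
\[
\alpha_m=\frac mN+\frac1\beta\binom mk\binom Nk^{-1}\quad\hbox{for }m<N,\qquad\alpha_N=1.
\]
These are the uniformly biased ($k=1$) and group ($k>1$) rules of~\cite[Section 4]{AHR}. The nonlinearity of the group rule is found there by evaluating a double binomial sum; here it is immediate from \eqref{key}.

\begin{thebibliography}{99}

\bibitem{AHR} J. An, C. Henderson and L. Ryzhik, Voting models and semilinear parabolic equations, Nonlinearity 36 (2023). Our references are to the 2022 preprint, arXiv:2209.03435.

\bibitem{BRT} D. Bl\"omker, M. Romito and R. Tribe, A probabilistic representation for the solutions to some non-linear PDEs using pruned branching trees, Ann. Inst. H. Poincar\'e Probab. Statist. 43 (2007); arXiv:math/0505449.

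\bibitem{CHS} F. Cordero, S. Hummel and E. Schertzer, General selection models: Bernstein duality and minimal ancestral structures, Ann. Appl. Probab. 32 (2022); arXiv:1903.06731.

\bibitem{DN} H. A. David and H. N. Nagaraja, Order Statistics, third edition, Wiley, 2003.

\bibitem{EFP} A. Etheridge, N. Freeman and S. Penington, Branching Brownian motion, mean curvature flow and the motion of hybrid zones, Electron. J. Probab. 22 (2017).

\bibitem{HL} P. Henry-Labord\`ere, N. Oudjane, X. Tan, N. Touzi and X. Warin, Branching diffusion representation of semilinear PDEs and Monte Carlo approximation, Ann. Inst. H. Poincar\'e Probab. Statist. 55 (2019); arXiv:1603.01727.

\bibitem{KT} J. Koskela and O. Tough, Well-posedness for Wright--Fisher SPDEs with measurable drift, arXiv:2609.23518.

\bibitem{KRZ} X. Kriechbaum, L. Ryzhik and O. Zeitouni, Voting models and tightness for a family of recursion equations, arXiv:2312.03944.

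\bibitem{McK} H. P. McKean, Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov, Comm. Pure Appl. Math. 28 (1975), 323--331.

\bibitem{OD} Z. O'Dowd, Branching Brownian motion and partial differential equations, MMath dissertation, University of Oxford, 2019.

\bibitem{Sam} F. J. Samaniego, On closure of the IFR class under formation of coherent systems, IEEE Trans. Reliability 34 (1985), 69--72.

\bibitem{Sk} A. V. Skorokhod, Branching diffusion processes, Theory Probab. Appl. 9 (1964).

\end{thebibliography}

\end{document}
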